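# Attraction enlarges the position variance of bosons in anharmonic traps: A proof for all interaction strengths

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ground state of attractive bosons in one-dimensional anharmonic traps is studied analytically. Computations at a few interaction strengths have indicated that attraction narrows the density but enlarges the many-particle position variance. We prove the enlargement in every quartic trap, single or double well, for every number of bosons $N\ge2$ and every strength of a Gaussian attraction. At fixed interaction parameter the gain per particle is bounded below uniformly in $N$. For a broad class of single wells, including sextic and steeper ones, both halves of the effect are proved in the infinite-particle limit. For two bosons the variance is monotonic in the coupling, on the repulsive side as well.

## I. Introduction

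A cloud of attracting bosons is expected to be more compact than a cloud of free ones, and within Gross-Pitaevskii theory its position variance is just the squared width of the density. The variance of the many-particle operator $\hat X=\sum_j\hat x_j$, however, is sensitive to correlations even when the condensate is complete [1]. Alon and Cederbaum [2] computed it for a Gaussian attraction in the trap $V(x)=0.05x^4$. For the interaction parameters $\Lambda=-0.018,-0.18,-1.8$, they found that the mean-field variance falls as $0.777, 0.748, 0.519$, whereas the many-body variance per particle rises as $0.781, 0.794, 0.927$.

On the rigorous side, mean-field theory is known to give the limiting energy and density matrices [3]. Central limit theorems express the limiting variances of bounded observables through Bogoliubov theory [4,5], and commutator bounds on the center-of-mass variance are given in [6]. These results do not say in which direction an attraction moves the variance. To our knowledge, the effect found in [2] has remained a numerical observation.

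The present work has three aims:

(i) to prove the enlargement for all $N$ and all $\Lambda<0$ in quartic traps;

(ii) to prove the opposite behavior of density and variance in the infinite-particle limit of more general traps;

(iii) to identify, for two bosons, the property of the trap that fixes the sign of the effect.

We rewrite the attraction as a random network of springs, a device used for the polaron by Mukherjee and Varadhan [7]. Our main observation is that in a quartic trap the Simon-Griffiths construction [8] turns each such network into a weighted cover of the one-particle problem. Watanabe [9, Theorem 6.7] recently compared fibre sums of Ising correlations on graph covers by exploring the base graph. Lemma 2 below is a weighted version of his inequality and borrows his exploration idea. For other traps we use a maximum principle modeled on the random-walk representation of Brydges, Fröhlich, and Spencer [10]. The two-boson argument uses the rotation of Ellis, Monroe, and Newman [11]; see [12] for a related FKG inequality in rotated variables.

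Section II defines the model and the spring representation. Section III treats finite systems (Subsec. III A) and the infinite-particle limit (Subsec. III B). Section IV summarizes the results and their scope, and the Appendix justifies the limits taken along the way.

## II. Theory

With $\hbar=m=1$, the Hamiltonian is
$$
\hat H=\sum_{j=1}^N\hat h(x_j)+\lambda_0\sum_{j<k}W(x_j-x_k),\qquad \hat h=-\tfrac12\partial_x^2+V(x),\qquad \Lambda=\lambda_0(N-1). \tag{1}
$$
Its ground state $\Phi$, of energy $E$, is unique, positive, and even, so $\langle\hat X\rangle=0$. We study
$$
C_N(t)=\frac1N\langle\Phi|\hat Xe^{-t(\hat H-E)}\hat X|\Phi\rangle,\quad t\ge0,\qquad C_N(0)=\frac1N\Delta^2_{\hat X}. \tag{2}
$$
Without interaction these quantities are independent of $N$ and are denoted by $C_0(t)$ and $\Delta_0^2$. The ground state of $\hat h$ is $\phi_0$, with energy $e_0$.

A trap belongs to the class $\mathcal G$ if it is even and $C^2$, obeys $V\ge cx^2-C$ for some $c>0$, and has a polynomially bounded $V''$ that is nondecreasing in $|x|$ and not constant. We call it a *single well* if also $V''>0$ for $x\neq0$. All three traps of [2] lie in $\mathcal G$. Indeed, for $V=0.05x^4+Ae^{-x^2/2}$ with $0\le A\le5$ and $x\geq0$,
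$$
V'''=x\big[1.2+A(3-x^2)e^{-x^2/2}\big]\ge x\big[1.2-10e^{-5/2}\big]\ge0 .
$$

Except in Theorem 1, we take $\lambda_0<0$ and
$$
W(r)=\int_0^\infty e^{-Jr^2/2}\,\mu(dJ), \tag{3}
$$
where $\mu$ is a probability measure on $(0,\infty)$ with finite mean $\bar J$. This includes the Gaussian of [2] and the soft-core potentials $(1+r^2)^{-\alpha}$, $\alpha>0$.

Consider $N$ Brownian world lines $x_j(t)$, pinned to zero at $t=\pm\beta$ and weighted by $\exp(-\int[\sum V+\lambda_0\sum W]\,dt)$. By the Feynman-Kac formula, $\langle X(0)X(t)\rangle\to NC_N(t)$ as $\beta\to\infty$.

Now expand the exponential of the interaction and insert Eq. (3). Each term is labeled by a finite set $\omega$ of *springs* $e=(j,k,t_e,J_e)$, and each term is positive. This gives a joint probability law for lines and springs with two properties.

* **(S1)** Given $\omega$, the lines have the non-interacting law reweighted by $\prod_e e^{-J_e[x_j(t_e)-x_k(t_e)]^2/2}$. We write $\langle\cdot\rangle_\omega$ for this law, so that $\langle\cdot\rangle=\mathbb E\langle\cdot\rangle_\omega$.
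* **(S2)** Given the lines, the springs of each pair form independent Poisson processes of intensity $|\lambda_0|e^{-J[x_j(t)-x_k(t)]^2/2}\,dt\,\mu(dJ)$. In particular, $\omega$ can be realized as a subset of a Poisson process of intensity $|\lambda_0|\,dt\,\mu(dJ)$ per pair.

For fixed $\omega$ we discretize time with step $\varepsilon$ and round the $t_e$ to the lattice. The action becomes $\frac12x\cdot P^\omega x+\varepsilon\sum_{j,t}V(x_j(t))$, where
$$
x\cdot P^\omega x=\sum_{j,t}\frac{[x_j(t+\varepsilon)-x_j(t)]^2}{\varepsilon}+\sum_eJ_e[x_j(t_e)-x_k(t_e)]^2 .
$$
The off-diagonal entries of $P^\omega$ are nonpositive, so this is an even ferromagnet. A spring does not resist a common displacement of its two ends. Therefore, with $P^0$ the matrix of a single free line,
$$
\sum_kP^\omega_{(j,t),(k,t')}=P^0_{tt'} . \tag{4}
$$

We use three standard correlation inequalities.

* **(G1)** [13] In a ferromagnet with even single-site measures, $\langle F\rangle\ge0$ and $\mathrm{Cov}(F,G)\ge0$. Here $F$ and $G$ are products of single-site functions, each even or odd, and nonnegative and nondecreasing on $[0,\infty)$.
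* **(G2)** Consequently, $\langle F\rangle$ cannot increase when the weight is multiplied by a positive even function $m(x_a)$ that is nonincreasing in $|x_a|$. To see this, differentiate along $m^s$, $0\le s\le1$. Pinning a site to zero is a limiting case.
* **(FKG)** [14] If a density on $[0,\infty)^n$ has a logarithm with nonnegative mixed second derivatives, then any two nonincreasing functions are nonnegatively correlated.

## III. Results

### A. Finite condensate

#### 1. Two bosons

**Theorem 1.** *Let $N=2$ and $V\in\mathcal G$, and let $W$ be any bounded, continuous, even function that is nonincreasing in $|r|$. Then $C_2(t)$, and in particular the position variance, is a nonincreasing function of $\lambda_0\in\mathbb R$. If $V''$ is instead nonincreasing in $|x|$, the monotonicity is reversed.*

*Proof.* Put $u=(x_1+x_2)/\sqrt2$ and $v=(x_1-x_2)/\sqrt2$, so that $C_2(t)$ is the limit of $\langle u_0u_t\rangle$. The two chains $u$ and $v$ are coupled only through
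$$
\Theta(u,v)=V\Big(\frac{u+v}{\sqrt2}\Big)+V\Big(\frac{u-v}{\sqrt2}\Big),
$$
which is even in each variable. For $u,v\ge0$,
$$
\Theta_{uv}=\tfrac12\Big[V''\Big(\frac{u+v}{\sqrt2}\Big)-V''\Big(\frac{u-v}{\sqrt2}\Big)\Big]\ge0 .
$$
Given $r=|v|$, the $u$ chain is an even ferromagnet with partition function $Z(r)$. By (G1), for $s\ne s'$,
$$
\partial_{r_s}\langle u_0u_t\rangle_r=-\varepsilon\,\mathrm{Cov}_r\big(u_0u_t,\Theta_v(u_s,r_s)\big)\le0,
$$
$$
\partial_{r_s}\partial_{r_{s'}}\ln Z=\varepsilon^2\,\mathrm{Cov}_r\big(\Theta_v(u_s,r_s),\Theta_v(u_{s'},r_{s'})\big)\ge0 .
$$
Summing over the signs of $v$ shows that the density of $r$ is $Z(r)\prod_s\cosh(r_sr_{s+\varepsilon}/\varepsilon)$ times single-site factors. Thus (FKG) applies, and
$$
\mathrm{Cov}\big(u_0u_t,f(|v_s|)\big)\ge0\quad\text{for every bounded nonincreasing }f. \tag{5}
$$
It follows that $\partial_{\lambda_0}\langle u_0u_t\rangle=-\varepsilon\sum_s\mathrm{Cov}(u_0u_t,W(\sqrt2v_s))\le0$.

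If $V''$ is nonincreasing in $|x|$, the inequality for $\ln Z$ is unchanged, while the one for $\langle u_0u_t\rangle_r$ is reversed. This reverses Eq. (5). ∎

The direction of the effect is therefore set by the sign of the anharmonicity. The same argument shows that one isolated spring gives a strict gain, which we shall use for all $N$.

**Lemma 1.** *For $V\in\mathcal G$ there are constants $\gamma_0,c_0,T_0>0$, depending only on $V$ and $W$, and events $D_j$ for the springs, such that for all $N\ge2$ and $\Lambda<0$*
$$
\langle x_j(0)X(0)\rangle_\omega\ge\Delta_0^2+\gamma_0\ \text{ on }D_j,\qquad \liminf_{\beta\to\infty}\mathbb P(D_j)\ge c_0|\Lambda|e^{-4T_0|\Lambda|}.
$$

*Proof.* Take two infinitely long free lines joined by one spring at $t=0$. Then
$$
d(J):=\langle x_1(0)[x_1(0)+x_2(0)]\rangle=\frac{\langle u^2e^{-Jv^2}\rangle_0}{\langle e^{-Jv^2}\rangle_0},
$$
where under $\langle\cdot\rangle_0$ the variables $x_1,x_2$ are independent with density $\phi_0^2$.

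We claim that $d(J)>\Delta_0^2$ for $J>0$. By Eq. (5), $\mathrm{Cov}_0(u^2,\mathbf 1_{|v|<\ell})\ge0$ for all $\ell$. The function $e^{-Jv^2}$ is a mixture of these indicators with positive weight for every $\ell$. Hence $d(J)\ge\Delta_0^2$, and equality forces all these covariances to vanish.

In that case $u^2$ is uncorrelated with $\cos k(x_1-x_2)$ for every $k$. For the characteristic function $F(k)$ of $\phi_0^2$ this reads $F'^2-FF''=\Delta_0^2F^2$. Then $\phi_0$ is Gaussian and $V$ is harmonic, which is excluded. The claim follows.

Let $\bar W=\langle W(x_1-x_2)\rangle_0>0$, and choose a compact interval $I\subset(0,\infty)$ with $\mu(I)\ge1-\bar W/2$. By continuity (see the Appendix) there are $T_0,\delta,\gamma_0>0$ with the following property. The correlation $\langle x_1(0)[x_1(0)+x_2(0)]\rangle$ is at least $\Delta_0^2+\gamma_0$ whenever the two lines are pinned at $\pm T_0$ and their spring has $|t_e|\le\delta<T_0$ and $J_e\in I$.

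Let $D_j$ be the event that line $j$ is joined to some line $k$ by such a spring, and that neither line carries another spring in $|t|<T_0$. Pinning all lines at $\pm T_0$ and using (G1) and (G2) gives the first assertion.

For the second, let $W_I(r)=\int_Ie^{-Jr^2/2}\mu(dJ)$. Given the lines, the number of springs touching $j$ or $k$ in $|t|<T_0$ has mean at most $4T_0|\Lambda|$. The events for different $k$ are disjoint, so (S2) yields
$$
\liminf_{\beta\to\infty}\mathbb P(D_j)\ge2\delta|\Lambda|\,e^{-4T_0|\Lambda|}\,\langle\Phi|W_I(x_1-x_2)|\Phi\rangle .
$$
The variational principle gives
$$
e_0+\tfrac\Lambda2\langle\Phi|W|\Phi\rangle\le E/N\le e_0+\tfrac\Lambda2\bar W .
$$
Thus $\langle\Phi|W|\Phi\rangle\ge\bar W$ and $\langle\Phi|W_I|\Phi\rangle\ge\bar W/2$. We may take $c_0=\delta\bar W$. ∎

From now on, put
$$
\gamma(\Lambda)=\gamma_0c_0|\Lambda|e^{-4T_0|\Lambda|}>0 .
$$

#### 2. Any number of bosons

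**Theorem 2.** *Let $V=g_4x^4+g_2x^2$ with $g_4>0$ and $g_2\in\mathbb R$. For all $N\ge2$, $\Lambda<0$, and $t\ge0$,*
$$
C_N(t)\ge C_0(t),\qquad \frac1N\Delta^2_{\hat X}\ge\Delta_0^2+\gamma(\Lambda). \tag{6}
$$
*The first inequality also holds for the contact attraction $W(r)=\delta(r)$.*

The proof rests on an Ising inequality, the weighted version of [9] mentioned in the Introduction.

**Lemma 2.** *Let $p:\tilde A\to A$ be a map of finite sets. Consider zero-field Ising models with spins $s_y$, $y\in\tilde A$, and $\sigma_v$, $v\in A$, and with symmetric nonnegative pair couplings $\tilde K$ and $K$. Suppose that*
$$
\sum_{y'\in p^{-1}(w)}\tilde K_{yy'}=K_{p(y)w}\qquad\text{whenever }w\ne p(y). \tag{7}
$$
*Then, for $y_0\in\tilde A$, $a=p(y_0)$, and $b\in A$,*
$$
\sum_{y\in p^{-1}(b)}\langle s_{y_0}s_y\rangle\ge\langle\sigma_a\sigma_b\rangle .
$$

*Proof.* Take the two models to be independent and set
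$$
O=s_{y_0}\sum_{y\in p^{-1}(b)}s_y-\sigma_a\sigma_b .
$$
Call a function *positive* if it is a polynomial in the spins with nonnegative coefficients. Products of positive functions are positive, and a positive function has a nonnegative sum over all configurations.

We shall write the joint Boltzmann weight as a sum of terms
$$
\mathcal T=\Pi\,\prod_{v\in S}\frac{1+\sigma_vs_{f(v)}\sigma_as_{y_0}}2\prod_{(v,y)\in\mathcal B}B_{vy}\;e^{\mathcal E_S}. \tag{8}
$$
The ingredients are as follows.

* $S\subset A$ contains $a$, and $f:S\to\tilde A$ satisfies $p(f(v))=v$ and $f(a)=y_0$.
* $\mathcal B$ is a set of *bonds* $(v,y)$ with $v\in S$ and $p(y)\notin S$, and $B_{vy}=\exp[\tilde K_{f(v)y}(s_{f(v)}s_y+\sigma_v\sigma_{p(y)})]$.
* $\mathcal E_S$ collects the couplings of both models whose two ends lie in, or project to, $A\setminus S$.
* $\Pi$ is positive and does not depend on the $\sigma_w$ with $w\notin S$.

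The full weight has this form with $S=\{a\}$ and with all bonds $(a,y)$ present. By Eq. (7), these bonds use up exactly the couplings $K_{aw}$. The remaining couplings $\tilde K$ that touch $p^{-1}(a)$ go into $\Pi$.

If a term contains a bond $(v,y)$, put $w=p(y)$ and write $B_{vy}=1+(B_{vy}-1)$. The first part is a term with one bond fewer.

The factor $B_{vy}-1$ is positive and vanishes unless $\sigma_ws_y=\sigma_vs_{f(v)}$. So the second part has the form (8) with $S\cup\{w\}$ in place of $S$ and with $f(w)=y$. Specifically, we create the bonds $(w,y')$ for all $p(y')\notin S\cup\{w\}$. By Eq. (7) they use up the couplings from $w$ to the rest of $A\setminus S$. We then absorb into $\Pi$ the factor $B_{vy}-1$, the other old bonds ending in $p^{-1}(w)$, and the remaining couplings $\tilde K$ of $\mathcal E_S$ that touch $p^{-1}(w)$.

Each step enlarges $S$ or removes a bond. After finitely many steps every term has $\mathcal B=\emptyset$. There are then two cases.

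If $b\in S$, then $\sigma_a\sigma_b=s_{y_0}s_{f(b)}$ wherever $\mathcal T\ne0$. There $O$ equals the positive function $s_{y_0}\sum_{y\in p^{-1}(b)\setminus\{f(b)\}}s_y$.

If $b\notin S$, then $\mathcal T$ is invariant under flipping all $\sigma_w$ with $w\notin S$. Hence $\sigma_a\sigma_b$ sums to zero against $\mathcal T$, and the rest of $O$ is positive.

In both cases $\sum\mathcal TO\ge0$. Adding up the terms gives $\langle O\rangle\ge0$. ∎

*Proof of Theorem 2.* Fix $\omega$ and $\varepsilon$, and absorb $2\varepsilon g_2$ into the diagonals of $P^\omega$ and $P^0$. This preserves Eq. (4).

We use the Simon-Griffiths theorem [8] in the following form. For $\alpha>0$, set
$$
c_n=(12\alpha)^{-1/4}n^{-3/4},\qquad d_n=(3\alpha n)^{1/2}.
$$
Let $x=c_n(s_1+\dots+s_n)$ be a block of Ising spins with weight $e^{d_nx^2}$. As $n\to\infty$ its law converges to the normalized measure proportional to $e^{-\alpha x^4}dx$. The convergence includes expectations of continuous functions bounded by $Ce^{Cx^2}$.

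Take $\alpha=\varepsilon g_4$ and replace every variable by such a block. The $N$ lines become an Ising model on the sites $(j,t,i)$, and a single free line becomes one on the sites $(t,i)$. Their couplings are
$$
\tilde K_{(j,t,i),(k,t',i')}=c_n^2\big[2d_n\delta_{jk}\delta_{tt'}-P^\omega_{(j,t),(k,t')}\big],
$$
$$
K_{(t,i),(t',i')}=c_n^2\big[2d_n\delta_{tt'}-P^0_{tt'}\big].
$$
These are nonnegative for large $n$, since $d_n\to\infty$. For the map $p(j,t,i)=(t,i)$, condition (7) is precisely Eq. (4).

Apply Lemma 2 with $y_0=(j,0,i)$ and $b=(t,i')$, and sum over $i$ and $i'$. Letting $n\to\infty$ and then $\varepsilon\to0$, we obtain
$$
\langle x_j(0)X(t)\rangle_\omega\ge C_0^{\beta}(t)\qquad\text{for every }\omega\text{ and }j. \tag{9}
$$
Here $C_0^\beta$ is the correlation of a free line pinned at $\pm\beta$.

Averaging over $\omega$ and letting $\beta\to\infty$ gives $C_N(t)\ge C_0(t)$. At $t=0$, we use Lemma 1 on $D_j$ and Eq. (9) on its complement, which gives the second inequality in Eq. (6). The contact attraction follows as a limit of narrow Gaussians (see the Appendix). ∎

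Theorem 2 makes no assumption on condensation or on the uniqueness of the mean-field solution, so it covers fragmented ground states as well.

Integrating Eq. (6) over $t$ shows that the static dipole polarizability per particle, $2\int_0^\infty C_N\,dt$, exceeds its non-interacting value. Letting $t\to\infty$ shows that the lowest dipole excitation energy of $\hat H$ is at most the one-particle gap.

The theorem also extends to higher dimensions, for a trap $V(x)+V_\perp(\mathbf y)$ with confining $V_\perp$ and for radial $W$ of the form (3). For fixed $\omega$ the $x$ components decouple from the others, and the proofs are unchanged.

### B. Condensate in the infinite-particle limit

#### 1. Density

Let $\Delta^2_{\rm GP}=\int x^2|\phi|^2dx$, where $\phi$ is any normalized minimizer of the Gross-Pitaevskii (Hartree) functional
$$
\langle\phi|\hat h|\phi\rangle+\frac\Lambda2\iint W(x-y)|\phi(x)|^2|\phi(y)|^2\,dx\,dy .
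$$
Let $\Delta^2_{\rm density}=\langle\Phi|x_1^2|\Phi\rangle$ be the squared width of the many-body density.

**Theorem 3.** *For a single well $V\in\mathcal G$ and any $\Lambda<0$,*
$$
\Delta^2_{\rm GP}<\Delta_0^2,\qquad\limsup_{N\to\infty}\Delta^2_{\rm density}<\Delta_0^2 .
$$

*Proof.* Symmetric decreasing rearrangement raises neither the kinetic nor the interaction energy. It strictly lowers the trap energy unless $|\phi|$ is already symmetric decreasing [15]. So we may take $\phi$ positive, even, and decreasing in $|x|$. The mean field $V_{\rm mf}=\Lambda W*\phi^2$ is then nondecreasing in $|x|$ and not constant.

With $\eta$ the chemical potential, the Wronskian $w=\phi_0\phi'-\phi\phi_0'$ satisfies
$$
w'=2(V_{\rm mf}+e_0-\eta)\phi\phi_0,\qquad w(0)=w(\infty)=0 .
$$
On $(0,\infty)$, $w'$ therefore changes sign once, from negative to positive. Hence $w\le0$, and $\phi/\phi_0$ is nonincreasing in $|x|$ and not constant. If $x_*$ is a point where this ratio equals one, then
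$$
\Delta_{\rm GP}^2-\Delta_0^2=\int(x^2-x_*^2)(\phi^2-\phi_0^2)\,dx<0 .
$$

By [3, Sec. 3], $E/N$ converges to the mean-field minimum. Along subsequences, the normalized reduced density matrices converge in trace norm to mixtures of product states built from minimizers. Since $W$ is bounded, the one-body energy converges too.

For small $c>0$, the expectations of $cx^2$ and of $\hat h-cx^2$ are both lower semicontinuous. Their sum converges, so each of them converges. Every limit point of $\Delta^2_{\rm density}$ is thus an average of values of $\Delta^2_{\rm GP}$. ∎

For the trap and interaction of [2] quoted in the Introduction, Theorems 2 and 3 give
$$
\Delta^2_{\rm GP}<\Delta_0^2<\frac1N\Delta^2_{\hat X}\qquad\text{for all }N\ge2\text{ and all }\Lambda<0 . \tag{10}
$$
The two numerical sequences quoted there indeed lie on opposite sides of $\Delta_0^2\approx0.78$.

#### 2. Variance

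For steeper traps the Ising representation above is not available. In the infinite-particle limit it can be replaced by the fact that the spring network is locally a tree.

**Theorem 4.** *For a single well $V\in\mathcal G$ and any $\Lambda<0$,*
$$
\liminf_{N\to\infty}\frac1N\Delta^2_{\hat X}\ge\Delta_0^2+\gamma(\Lambda).
$$

*Proof.* Write $V(x)=U(x^2)$. Since $V'(x)/x$ is nonnegative and nondecreasing for $x>0$, the function $U$ is $C^1$, convex, and nondecreasing.

*Step 1: Localization.* Fix integers $T$ and $R$. Regard the lines as the vertices of a graph whose edges are the springs with $|t_e|<T$. Let $B$ be the ball of radius $R$ around line $j$. Pin all lines at $\pm T$, and pin the lines outside $B$ at all times. By (G2) this can only lower $\langle x_j(0)X(0)\rangle_\omega$.

In Steps 2–4, suppose that the springs with both ends in $B$ form a tree. A double spring counts as a cycle.

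On every line replace $V(x(t))$ by $U(x(t)^2+\tau_t)$, where the shifts $\tau_t\ge0$ are the same for all lines. For a site $a=(k,t)$ define
$$
\chi_a(\tau)=\langle x_aX(0)\rangle,\qquad\kappa_a(\tau)=2\langle U'(x_a^2+\tau_t)\rangle .
$$
Let $\chi^0_t$ and $\kappa^0_t\ge0$ be the same quantities for one free line. Comparing with the Brownian bridge through (G2) gives $0\le\chi^0\le T/2$.

*Step 2: Narrowing.* The action is even and convex. Each spring of a given line leads to a separate branch of the tree or to a pinned line. Integrating out that branch leaves a factor $m_e(x(t_e))$, which is even and log-concave by Prékopa's theorem [16]. It is therefore nonincreasing in $|x|$, and (G2) gives
$$
\kappa_{(k,t)}(\tau)\le\kappa^0_t(\tau). \tag{11}
$$

*Step 3: A differential inequality.* Put $\mathcal L=-P^\omega/\varepsilon$. Integration by parts in $x_a$ yields
$$
-(\mathcal L\chi)_a+\kappa_a\chi_a+2\,\mathrm{Cov}\big(U'(x_a^2+\tau_t),x_aX(0)\big)=\delta_{t0}/\varepsilon .
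$$
On the other hand,
$$
-\frac1\varepsilon\frac{\partial\chi_a}{\partial\tau_t}=\sum_{l\in B}\mathrm{Cov}\big(U'(x_l(t)^2+\tau_t),x_aX(0)\big).
$$
Every summand is nonnegative by (G1), and one of them is the covariance in the preceding equation. Using Eq. (11) and $\chi\ge0$, we obtain
$$
\Big(-\mathcal L-\frac2\varepsilon\partial_{\tau_t}+\kappa^0_t\Big)\chi\ge\delta_{t0}/\varepsilon . \tag{12}
$$
The function $\chi^0$ satisfies the same relation with equality, because the spring part of $\mathcal L$ annihilates functions of $t$ alone.

*Step 4: Maximum principle.* The operator $\mathcal L$ generates a random walk. It steps to $t\pm\varepsilon$ at rate $\varepsilon^{-2}$ each, and it crosses a spring $e$ at rate $J_e/\varepsilon$ when it sits at one of its ends. Start the walk at $(j,0)$ with $\tau=0$, and let $\tau_t$ grow at rate $2/\varepsilon$ while the walk is at time level $t$. Stop it when it reaches $\pm T$ or leaves $B$.

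By Eq. (12), $e^{-\int\kappa^0}(\chi-\chi^0)$ is a supermartingale along this walk. It is bounded below by $-T/2$ and vanishes at $t=\pm T$. Therefore
$$
\chi_{(j,0)}(0)\ge\chi^0_0(0)-\tfrac T2\,q_j , \tag{13}
$$
where $q_j$ is the probability of leaving $B$ before reaching $\pm T$. If $B$ is not a tree, Eq. (13) holds trivially with $q_j=1$.

*Step 5: Averaging.* Start the walk on a uniformly chosen line of the full network. Its time coordinate moves autonomously and the spring rates are symmetric. Hence its line index stays uniform, even when conditioned on the history of the time coordinate.

The walk spends an expected duration of at most $\varepsilon T/2$ at each time level. It therefore crosses on average at most $(T/N)\sum_eJ_e$ springs. By (S2), the expectation of this bound over $\omega$ is at most $|\Lambda|T^2\bar J$. Leaving $B$ requires more than $R$ crossings, so Markov's inequality bounds its averaged probability by $|\Lambda|T^2\bar J/R$.

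If $B$ is not a tree, then line $j$ belongs to a connected subgraph with $m\le2R+1$ lines and $m$ springs. There are $O(N^{m-1})$ choices of the other lines. By (S2), each choice carries such a subgraph with probability $O(N^{-m})$. So $B$ fails to be a tree with probability at most $M/N$, where $M$ depends only on $R$, $T$, and $\Lambda$.

Let $r_j(\omega)$ be the positive part of $C_0^T(0)-\langle x_j(0)X(0)\rangle_\omega$. Letting $\varepsilon\to0$ in Eq. (13), we conclude that
$$
\frac1N\sum_j\mathbb E\,r_j\le\frac T2\Big(\frac MN+\frac{|\Lambda|T^2\bar J}R\Big).
$$
Since $C_0^T(0)\le\Delta_0^2$ by (G2), Lemma 1 gives
$$
\langle x_j(0)X(0)\rangle_\omega\ge C_0^T(0)-r_j+\gamma_0\mathbf 1_{D_j}.
$$
Average over $j$ and $\omega$, and send $\beta$, $N$, $R$, and $T$ to infinity in this order. ∎

## IV. Conclusions

We have shown three things about the ground state of trapped bosons.

(i) In every quartic trap, any attraction of the form (3) enlarges the position variance, for every particle number and strength. The lower bound on the gain per particle depends on $N$ only through $\Lambda$.

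(ii) In every single well of the class $\mathcal G$, the density narrows and the variance grows in the infinite-particle limit.

(iii) For two bosons the variance is monotonic in the coupling, in a direction set by the anharmonicity.

The opposite behavior of the mean-field and many-body position variances found numerically in [2] is thereby established at all interaction strengths, Eq. (10).

Several questions remain open. For $N\ge3$ we compare with the non-interacting gas and do not prove monotonicity in $\Lambda$. The constants in $\gamma(\Lambda)$ are not optimized. Narrowing of the many-body density is proved only for large $N$, and the double wells with a Gaussian barrier are covered only for $N=2$. The momentum variance and the quench dynamics are not treated.

## Appendix: Convergence of the approximations

*Time step.* Take $\beta$, $T_0$, $T$, and $1/\varepsilon$ to be integers. For fixed $N$, $\beta$, and $\omega$, a lattice expectation is a Brownian-bridge expectation in which time integrals are replaced by Riemann sums and times are rounded. The paths are continuous and the weights are bounded above. Dominated convergence gives the limit $\varepsilon\to0$.

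*Pinning time.* The operator $\hat H$ has a simple, isolated lowest eigenvalue. Hence $e^{\beta E}e^{-\beta\hat H}(0,\cdot)\to\Phi(0)\Phi$ in $L^2$, with $\Phi(0)>0$. Because $V\ge cx^2-C$, the convergence also holds with polynomial weights. The pinned law on any bounded time interval therefore converges, with all moments, to the stationary ground-state process [17].

*Uniformity in Lemma 1.* Let $T_n\to\infty$, $t_n\to0$, and $J_n\to J\in I$. For a free line pinned at $\pm T_n$, the pair $(x(0),x(t_n))$ converges with all moments to $(x,x)$, where $x$ has density $\phi_0^2$. So the two-line correlation tends to $d(J)$. The function $d$ is continuous and exceeds $\Delta_0^2$ on the compact interval $I$. Hence suitable $T_0$, $\delta$, and $\gamma_0$ exist.

*Contact attraction.* In one dimension, normalized Gaussians of vanishing width converge to $\delta(r)$ in the norm of quadratic forms on $H^1$. At fixed $N$, the Hamiltonians then converge in the norm-resolvent sense and the ground states converge in the form norm. Thus $\hat X\Phi$ and $C_N(t)$ converge, and the inequality $C_N(t)\ge C_0(t)$ passes to the limit.
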